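\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{ques}{Question}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\utw}{utw}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\reach}{reach}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Excluded Topological Minors Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the structure theorems of Robertson--Seymour and Grohe--Marx: for graphs with no subdivision of a graph $X$ of treedepth $h$, the tree-decomposition can be chosen so that the vertices of each adhesion set originate in at most $2h$ bags. If such a graph has treewidth less than $w$, then it is contained in $H\boxtimes K_{O(w^2)}$ for a graph $H$ of treewidth at most $2h$, and here $2h$ is optimal. This answers two questions of Dujmovi\'c et al. As the main application, we determine the growth exponent of the centered chromatic numbers of every proper class closed under topological minors, up to an additive error of $5$. In particular, graphs with no subdivision of $K_t$ have $p$-centered colorings with $O(p^{t+3})$ colors, while $\Omega(p^{t-2})$ colors may be needed.
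\end{abstract}

\maketitle

\section{Introduction}

Two theorems of Robertson and Seymour describe the graphs that exclude a minor $X$. If $X$ is planar, then the Grid-Minor Theorem~\cite{RS5} bounds their treewidth. In general, the Graph Minor Structure Theorem~\cite{RS16} splits them along small separators into pieces that nearly embed in a surface. Grohe and Marx~\cite{GM} extended the second theorem to excluded topological minors, by also allowing pieces of almost bounded degree. In all three results the separators grow with $|V(X)|$, and in applications their size tends to end up in an exponent.

Dujmovi\'c, Hickingbotham, Hodor, Joret, La, Micek, Morin, Rambaud, and Wood~\cite{revisited} found that in the first theorem the size of $X$ matters much less than its treedepth $\td(X)$. They proved that every $X$-minor-free graph of treewidth less than $w$ is contained in\footnote{That is, isomorphic to a subgraph of. The strong product $H\boxtimes K_c$ arises from $H$ by turning vertices into $c$-cliques and edges into complete bipartite graphs.} $H\boxtimes K_{cw}$, where $c=c(X)$ and $\tw(H)\leq 2^{\td(X)+1}-4$. Better bounds are known for special graphs $X$, such as trees and apex-trees~\cite{trees,CJR}. Their Question~1 asks for a bound polynomial in $\td(X)$. Their Question~2 asks whether any function of $\td(X)$ works when $X$ is only excluded as a topological minor. We answer both, the second with the best possible function.

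\begin{theorem}\label{blowup}
For every graph $X$ there is a constant $c$ such that every $X$-topological-minor-free graph of treewidth less than $w$ is contained in $H\boxtimes K_{cw^2}$ for some graph $H$ with $\tw(H)\leq 2\td(X)$.

For every $h\geq5$ there is a graph $X$ of treedepth $h$ for which the bound $2h$ cannot be lowered, whatever function of $w$ replaces $cw^2$.
\end{theorem}

The dependence on $w$ is quadratic, whereas it is linear in~\cite{revisited}. This makes no difference when a planar minor is excluded, since $w$ is then a constant.

Our proof needs small adhesion but not small bags, so it also strengthens the other two structure theorems. In a rooted tree-decomposition, the \emph{home} of a vertex is the highest node whose bag contains it. A graph is \emph{$c$-basic} if, after deleting at most $c$ vertices, each component has maximum degree at most $c$ or is a subgraph of a $c$-nearly embedded graph. (The latter means a surface with vortices; see Section~\ref{prelim}.)

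\begin{theorem}\label{structure}
For every graph $X$ there is a constant $c$ such that every $X$-topological-minor-free graph has a rooted tree-decomposition of adhesion at most $c$, with $c$-basic torsos, in which the vertices of each adhesion set have at most $2\td(X)$ distinct homes.
\end{theorem}

The last condition is the new one. It implies that grouping the vertices by their homes gives a quotient of treewidth at most $2\td(X)$.

The proof in~\cite{revisited} is an induction on $\td(X)$ that contracts connected subgraphs, an operation that is not available for topological minors. We use no induction on $X$. As in~\cite{Campbell,ISW,revisited}, we build a partition from the top down, each part being a hitting set supplied by the Helly property. The new idea is to make each part hit \emph{all} small rooted configurations that have few disjoint copies. Whatever survives can then be replicated many times. As a result, a pattern seen along a single branch of the decomposition unfolds into a subdivision of a highly branching graph, and our theorems reduce to statements about intervals on a line.

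\medskip\noindent\textbf{Application \#1. Underlying Treewidth.}
Following Campbell et al.~\cite{Campbell}, let $\utw(\cG)$ be the least $k$ such that, for some function $f$, each graph $G$ in the class $\cG$ is contained in $H\boxtimes K_{f(\tw(G))}$ with $\tw(H)\leq k$. Suppose that $\cG$ is closed under topological minors, and let $h$ be the least treedepth of a graph outside $\cG$. Then
\[
h-2\leq\utw(\cG)\leq 2h.
\]
The upper bound is Theorem~\ref{blowup}, and the lower bound already holds for the graphs of treedepth $h-1$~\cite{revisited}. Campbell et al.\ determined the underlying treewidth when $K_t$ is excluded as a topological minor, but left the case of $K_{s,t}$ open for $s\geq4$.

\begin{theorem}\label{Kst}
For $s\geq4$ and $t\geq s+2$, the class of $K_{s,t}$-topological-minor-free graphs has underlying treewidth exactly $s+2$.
\end{theorem}

\medskip\noindent\textbf{Application \#2. Centered Colorings.}
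A vertex coloring is \emph{$p$-centered} if every connected subgraph with at most $p$ colors has a color that occurs in it exactly once. Let $\chi_p(G)$ be the fewest colors in such a coloring of $G$, and let $\chi_p(\cG)$ be the maximum over $G\in\cG$.

Pilipczuk and Siebertz~\cite{PS} proved that $\chi_p(\cG)$ is polynomial in $p$ when $\cG$ excludes a minor. D\k{e}bski, Felsner, Micek, and Schr\"oder~\cite{DFMS} extended this to excluded topological minors. The problem is then to find the degree of the polynomial. For minor-closed classes, Hodor, La, Micek, and Rambaud~\cite{HLMR} determined $\chi_p(\cG)$ up to a factor $O(p)$, which answers Question~3 of~\cite{revisited}. We know of no comparable result for topological minors. Even for an excluded subdivision of $K_t$, the best exponent that we can extract from earlier work is $O(t^2)$, by combining~\cite{DFMS,HLMR} with the structure theorem of Erde and Wei{\ss}auer~\cite{EW}.

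We show that one family of graphs controls the exponent. Let $Y_{1,m,d}$ consist of $d$ disjoint complete $d$-ary trees with $m$ levels. For $t\geq2$, a \emph{block} is a copy of $Y_{t-1,m,d}$ with an added dominating vertex, its \emph{leader}. The graph $Y_{t,m,d}$ consists of $m$ generations of blocks. The first generation has $d$ blocks, and each bottom-level vertex of one generation is joined to the leaders of $d$ blocks of its own in the next. This is a variant of a construction of Grohe et al.~\cite{GKRSS}, with blocks linked by bridges instead of cut vertices. Define
\[
\tau(\cG)=\min\{t\geq0 \mid Y_{t+1,m,d}\notin\cG\text{ for some }m,d\}.
\]
Call a class \emph{proper} if it contains a non-empty graph but not all graphs.

\begin{theorem}\label{centered}
Let $\cG$ be a proper class closed under topological minors, and let $\tau=\tau(\cG)$. Then
\[
\chi_p(\cG)=\Omega(p^{\tau})\qquad\text{and}\qquad\chi_p(\cG)=O(p^{\tau+5}).
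\]
If $\cG$ has bounded treewidth, then $\chi_p(\cG)=O(p^{\tau+1})$.
\end{theorem}

Every graph of treedepth $h\geq2$ is contained in some $Y_{h-1,2,d}$. So $\tau(\cG)$ is finite, and we obtain the following.

\begin{cor}\label{cortd}
For every graph $X$, the $X$-topological-minor-free graphs have $p$-centered colorings with $O(p^{\td(X)+3})$ colors.
\end{cor}

For $X=K_t$ the exponent is thus between $t-2$ and $t+3$, the lower bound coming from graphs of treewidth $t-2$~\cite{DFMS}. For minors, treedepth can be replaced by a much smaller parameter~\cite{HLMR}. Lemma~\ref{thick} shows that this fails for topological minors: Corollary~\ref{cortd} is tight up to an additive constant in the exponent whenever every edge of $X$ has been replaced by enough parallel paths. This includes graphs $X$ of treewidth $2$.

\medskip\noindent\textbf{Application \#3. Weak Coloring Numbers.}
Given an ordering of $V(G)$, a vertex $u$ is \emph{weakly $r$-reachable} from $v$ if $u$ is the earliest vertex of some $u$--$v$ path of length at most $r$. The number $\wcol_r(G)$ is the minimum, over all orderings, of the largest number of vertices weakly $r$-reachable from one vertex. A class that is closed under topological minors and excludes no minor contains all subcubic graphs, so its weak coloring numbers grow exponentially (see~\cite{GKRSS}). In all remaining cases $\tau$ again gives the exponent.

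\begin{theorem}\label{weak}
If the class $\cG$ in Theorem~\ref{centered} also excludes some minor, then the same three bounds hold for $\wcol_p(\cG)$.
\end{theorem}

This extends the answer to Question~4 of~\cite{revisited} given in~\cite{HLMR} beyond minor-closed classes. For minor-closed classes the bounds of~\cite{HLMR} are more precise than Theorems~\ref{centered} and~\ref{weak}.

\medskip\noindent\textbf{Outline.}
Section~\ref{prelim} collects definitions and tools, and Section~\ref{lower} proves the lower bounds. Section~\ref{generic} develops the replication argument. Section~\ref{main} deduces Theorems~\ref{blowup}--\ref{Kst}. Section~\ref{colorings} proves Theorems~\ref{centered} and~\ref{weak}, except for a lemma on vortices that is proved in Section~\ref{vortices}. Section~\ref{open} lists open questions.

\section{Preliminaries}\label{prelim}

Graphs are finite and simple. Connected graphs and excluded graphs are non-empty. A graph is \emph{$X$-topological-minor-free} if it contains no subdivision of $X$. For a subgraph $C$ of $G$, let $N(C)$ be the set of vertices outside $C$ with a neighbor in $C$. An \emph{$H$-partition} of $G$ is a partition $(V_x\mid x\in V(H))$ of $V(G)$ in which $xy\in E(H)$ whenever $x\neq y$ and an edge joins $V_x$ to $V_y$. Thus $G$ is contained in $H\boxtimes K_c$ exactly when it has an $H$-partition with (possibly empty) parts of size at most $c$.

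The \emph{treedepth} of $X$ is the least number of levels in a rooted forest on $V(X)$ such that every edge of $X$ joins a vertex to one of its ancestors. Roots are on level $1$.

A \emph{pattern} is a sequence $\pi=(\pi(1),\dots,\pi(\ell))$ of integers with $j\leq\pi(j)\leq\ell$. To obtain the graph $\Gamma(\pi,d)$, take $d$ disjoint complete $d$-ary trees with $\ell$ levels, and join each vertex on level $j$ to its children and to all its descendants on levels up to $\pi(j)$. We use two patterns.
\begin{itemize}
\item For $\pi=(h,\dots,h)$ of length $h$, write $U_{h,d}=\Gamma(\pi,d)$. This graph has treedepth $h$, and every graph of treedepth $h$ is contained in $U_{h,d}$ for some $d$.
\item Let $T_{t,m}$ be the forest of $m$ complete $m$-ary trees with $t$ levels, with its nodes numbered $1,2,\dots$ in preorder. Let $\pi_{t,m}(j)$ be the largest number in the subtree of $j$. Then $Y_{t,m,d}=\Gamma(\pi_{t,m},d)$, and we take this as the formal definition. For $m\geq2$, the first $t+1$ levels induce $U_{t+1,d}$.
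\end{itemize}

Let $(T,(W_s\mid s\in V(T)))$ be a tree-decomposition of $G$. The \emph{adhesion set} of an edge $ss'$ of $T$ is $W_s\cap W_{s'}$, and the \emph{adhesion} is the largest size of such a set. The \emph{torso} of $s$ is obtained from $G[W_s]$ by turning the adhesion sets at $s$ into cliques.

For $k\geq1$, a graph is \emph{$k$-nearly embedded} if it is the union of a graph $G_0$ and at most $k$ pairwise disjoint graphs $G_1,G_2,\dots$, called \emph{vortices}, such that:
\begin{enumerate}
\item $G_0$ is embedded in a surface of Euler genus at most $k$;
\item there are disjoint closed discs, one for each vortex, such that the $i$th disc meets $G_0$ exactly in the vertices of $\Omega_i=V(G_0)\cap V(G_i)$, and these lie on its boundary;
\item for each $x\in\Omega_i$ there is a set $B_x\subseteq V(G_i)$ with $x\in B_x$ and $|B_x|\leq k$, and each edge of $G_i$ lies within one of these sets;
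\item for each $v\in V(G_i)$, the set $I(v)=\{x\mid v\in B_x\}$ is an \emph{arc}, that is, a non-empty interval in the cyclic order of $\Omega_i$ (possibly all of it).
\end{enumerate}
Let $\Omega=\bigcup_i\Omega_i$, and set $I(v)=\emptyset$ if $v$ is in no vortex. Let $G_0^\circ$ be $G_0$ with consecutive vertices of each $\Omega_i$ joined along the boundary of the disc.

\begin{theorem}[\cite{RS16,GM}]\label{GM}
For every graph $X$ there is $k$ such that every $X$-topological-minor-free graph has a tree-decomposition of adhesion at most $k$ in which each torso, after deleting at most $k$ vertices, is $k$-nearly embedded or has maximum degree at most $k$. For $X$-minor-free graphs the second option is not needed.
\end{theorem}

\begin{lemma}[{\cite[(8.7)]{RS5}}]\label{helly}
Fix a tree-decomposition of $G$. If a family of connected subgraphs of $G$ has no $q+1$ pairwise disjoint members, then some union of at most $q$ bags meets every member.
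\end{lemma}

For $Q\subseteq V(C)$, let $C\langle Q\rangle$ be the graph on $Q$ in which two vertices are adjacent if $C$ has a path between them with no internal vertex in $Q$. A set of nodes in a rooted tree is \emph{closed} if it contains the lowest common ancestor of any two of its members. Any $q$ nodes lie in a closed set of size at most $2q$. The next lemma is a variant of one in~\cite{revisited}.

\begin{lemma}\label{lca}
Let $(T,(W_s))$ be a rooted tree-decomposition of $G$ with adhesion at most $a$, and let $S\subseteq V(T)$ be closed. Let $C$ be an induced subgraph of $G$, and let $Q=V(C)\cap\bigcup_{s\in S}W_s$. Then:
\begin{enumerate}
\item each component of $C-Q$ has at most $2a$ neighbors in $Q$;
\item for some set $Z$ of at most $a|S|$ vertices, each component of $C\langle Q\rangle-Z$ is a subgraph of a torso.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $S$ is closed, each component $T'$ of $T-S$ is left by at most one upward edge and at most one downward edge. A vertex of $Q$ in a bag of $T'$ belongs to the adhesion set of one of these edges. The bags meeting a component of $C-Q$ all belong to one such $T'$, and (i) follows.

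Let $Z$ be the union of the adhesion sets between the nodes of $S$ and their parents. If $s\in S$, then $s$ is the home of every vertex in $W_s\setminus Z$. Let $uv$ be an edge of $C\langle Q\rangle-Z$. Either $uv$ is an edge of $G[W_s]$ for some $s\in S$, or $u$ and $v$ both appear in bags of one component $T'$ of $T-S$. In the second case both lie in the adhesion set of the upward edge from $T'$, which ends at some $s\in S$. In both cases $u$ and $v$ have home $s$ and are adjacent in the torso of $s$. This gives (ii).
\end{proof}

The following counting argument is standard; compare~\cite{OOW}.

\begin{lemma}\label{count}
For every graph $X$ there is $b$ with the following property. Let $G$ be $X$-topological-minor-free and let $A\subseteq V(G)$. Let $D_1,\dots,D_q$ be disjoint connected subgraphs of $G-A$, and let $R_1,\dots,R_q$ be distinct sets with $R_i\subseteq A\cap N(D_i)$. Then $q\leq b(|A|+1)$.
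\end{lemma}

\begin{proof}
Start with the edgeless graph on $A$. For $i=1,\dots,q$, if $R_i$ is not yet a clique, add one missing edge within $R_i$. That edge can be routed through $D_i$, so the final graph is a topological minor of $G$. By Mader's theorem~\cite{Mader}, it is $\delta$-degenerate for some $\delta=\delta(X)$. It therefore has at most $\delta|A|$ edges and at most $2^\delta|A|+1$ cliques. Each $i$ accounts for a different edge or a different clique.
\end{proof}

\section{Lower Bounds}\label{lower}

Our first construction combines the paths with thickened edges used by Norin, Scott, Seymour, and Wood~\cite{NSSW} with a bottom layer of vertices of degree at most $3$.

Let $\omega$ be a non-empty word over $\{1,2\}$ whose letters sum to $\sigma$, and let $c\geq1$. For each suffix of $\omega$ we define a \emph{gadget} of that type, to be attached to a clique $R$. The clique is not part of the gadget.
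\begin{itemize}
\item A gadget of empty type is a path made of $\sigma c+1$ consecutive segments with $|R|$ vertices each. Each segment is joined to $R$ by a perfect matching.
\item A gadget of type $1\omega'$ consists of a vertex $v$ complete to $R$, and $\sigma c+1$ gadgets of type $\omega'$ attached to $R\cup\{v\}$.
\item A gadget of type $2\omega'$ consists of a path on $c+1$ vertices complete to $R$ and, for each edge $uv$ of this path, $\sigma c+1$ gadgets of type $\omega'$ attached to $R\cup\{u,v\}$.
\end{itemize}
Let $G(\omega,c)$ be a gadget of type $\omega$ attached to the empty clique. Its treewidth is at most $\sigma+1$, independently of $c$.

\begin{lemma}\label{gadget}
If $G(\omega,c)$ is contained in $H\boxtimes K_c$, then $\tw(H)\geq\sigma+1$.
\end{lemma}

\begin{proof}
Take an $H$-partition with parts of size at most $c$. We descend through the construction, maintaining that the vertices of $R$ lie in distinct parts and that the current gadget avoids these parts. For the letter $1$, add $v$ to $R$. For the letter $2$, the path has an edge whose ends lie in different parts, and we add these ends to $R$. The parts meeting $R$ have at most $\sigma c$ vertices in total, so one of the next gadgets avoids them.

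We end with $|R|=\sigma$ and a gadget of empty type. The parts meeting its first segment meet at most $\sigma c$ segments, so another segment avoids them. The two segments project to disjoint connected subgraphs of $H$, which we can extend to adjacent ones within the projection of the path. Together with the parts meeting $R$, they form a $K_{\sigma+2}$ minor of $H$.
\end{proof}

\begin{lemma}\label{exclude}
Let $c\geq1$, and let exponents in words denote repetition.
\begin{enumerate}
\item For $h\geq5$, the graph $G(1\,2^{h-1},c)$ has no subdivision of $U_{h,3}$.
\item For $s\geq4$ and $t\geq s+2$, the graph $G(1^{s-1}2,c)$ has no subdivision of $K_{s,t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex \emph{major} if it is in no gadget of empty type. All other vertices have degree at most $3$. Both excluded graphs have minimum degree at least $4$, so all their branch vertices would be major.

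(i) Let $U_j$ be a component of $U_{j,3}$. We show that a gadget of type $2^j$ contains no subdivision of $U_{j+1}$ with major branch vertices. This suffices, since some component of a subdivided $U_{h,3}$ avoids the top vertex of $G(1\,2^{h-1},c)$.

The case $j=0$ is clear. Let $j\geq1$, and suppose that such a subdivision exists, with root $u$. If $u$ lies on the top path of the gadget, let $S$ consist of its neighbors on that path. Otherwise let $S$ consist of the two path vertices to which the subgadget containing $u$ is attached. Deleting $u$ from the subdivision leaves three components, each adjacent to $u$ and each containing a subdivided $U_j$. One of them avoids $S$, and hence lies in a single gadget of type $2^{j-1}$. This contradicts the induction hypothesis.

(ii) Consider the $s$ branch vertices of degree $t$. Let $u$ be a vertex created by the letter $2$. Every path from $u$ to another major vertex meets the set formed by the $s-1$ vertices above $u$ and the at most two neighbors of $u$ on its path. As $t>s+1$, the vertex $u$ is not one of our $s$ vertices. So they are all created by letters $1$, and two of them by the same letter of the word. These two are separated by at most $s-2$ vertices, yet are joined by $t$ internally disjoint paths, a contradiction.
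\end{proof}

The next lemma adapts the lower bounds of~\cite{GKRSS,DFMS} to the graphs $Y_{t,m,d}$.

\begin{lemma}\label{Ylower}
If $p\geq2tm$ and $d$ is large enough, then $\chi_p(Y_{t,m,d})\geq m^t$ and $\wcol_p(Y_{t,m,d})\geq m^t$.
\end{lemma}

\begin{proof}
Let $\ell\geq m^t$ be the number of levels. We first show that every vertex is joined to each of its ancestors by an ascending path of length at most $2tm$. View the levels as nodes of $T_{t,m}$. From level $j$, one step leads to $j-1$ or to any ancestor of $j$ in $T_{t,m}$. Suppose that we want to reach level $i$. While the current level is not in the subtree of $i$, move to its highest ancestor $j'>i$ (possibly itself), and then to $j'-1$. Each such $j'$ is a later sibling of $i$ or of an ancestor of $i$, where roots count as siblings. So there are at most $t(m-1)$ rounds, after which at most one more step is needed.

Let $d>\ell^\ell$, and consider a coloring with fewer than $\ell$ colors. Applying the pigeonhole principle from the leaves upwards gives a complete binary subtree with $\ell$ levels in which the color depends only on the level. Two levels $i<j$ have the same color. In this subtree take a vertex $u$ on level $i$, and two descendants on level $j$ below different children of $u$. Join both to $u$ by ascending paths of length at most $p$ that visit the same levels. The union has at most $p$ colors, each used at least twice. So the coloring is not $p$-centered.

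Now suppose that in some ordering every vertex weakly $p$-reaches fewer than $\ell$ vertices. If the subtree of a child of $u$ has a vertex earlier than $u$, then its earliest vertex is weakly $p$-reachable from $u$. So every non-leaf $u$ has a child whose whole subtree is later than $u$. Following such children gives an increasing root-to-leaf path. Its leaf weakly $p$-reaches all $\ell$ of its vertices, a contradiction.
\end{proof}

\begin{lemma}\label{thick}
Let $Z$ be a graph of treedepth $h\geq2$. Obtain $X$ by replacing each edge of $Z$ with $h$ paths of length $2$. Then the class of $X$-topological-minor-free graphs has $\tau=h-1$.
\end{lemma}

\begin{proof}
Since $\td(X)\leq h+1$, we have $\tau\leq h-1$. In $Y_{t,m,d}$, say that $u$ \emph{governs} $v$ if $u$ is an ancestor of $v$ and the level of $u$ is a proper ancestor of the level of $v$ in $T_{t,m}$. This is the strict ancestor relation of a forest with $t$ levels. A path leaving the subtree of $v$ uses one of the at most $t-1$ governors of $v$, or the edge from $v$ to its parent. So if two vertices are joined by more than $t$ internally disjoint paths, then one governs the other. For $t<h$, a subdivision of $X$ in $Y_{t,m,d}$ would therefore give $\td(Z)\leq t$, which is false.
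\end{proof}

\section{Generic Elimination Partitions}\label{generic}

An \emph{elimination partition} of $G$ is a rooted forest together with a connected induced subgraph $C_x$ and a non-empty set $V_x\subseteq V(C_x)$ for each node $x$. The graphs $C_x$ at the roots must be the components of $G$, and the graphs at the children of $x$ must be the components of $C_x-V_x$. Thus the sets $V_x$ partition $V(G)$, and $N(C_x)$ lies in the parts of the proper ancestors of $x$.

A proper ancestor $y$ of $x$ is a \emph{back-neighbor} of $x$ if $V_y$ meets $N(C_x)$. The \emph{skeleton} $H$ is the graph joining each node to its back-neighbors. The sets $V_x$ form an $H$-partition of $G$. Since the graphs $C_x$ shrink along the forest, the back-neighbors of any node form a clique of $H$. Hence $\tw(H)\leq k$ if every node has at most $k$ back-neighbors.

A \emph{type} is a pair $(F,R)$, where $R\subseteq V(G)$ and $F$ is a graph containing $R$ as an independent set. The other vertices of $F$ are unlabeled. An \emph{$(F,R)$-piece} is a connected subgraph $D$ of $G$ such that $R\subseteq N(D)$ and $G[V(D)\cup R]$ contains a subdivision of $F$ in which each vertex of $R$ represents itself.

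An elimination partition is \emph{$n$-generic} if the following holds for every node $x$, every child $y$ of $x$, and every type $(F,R)$ with $R\subseteq N(C_x)$ and $|V(F)|\leq n$:
\begin{center}
if $C_y$ contains an $(F,R)$-piece, then $C_x$ contains $n$ disjoint $(F,R)$-pieces.
\end{center}

\begin{lemma}\label{exists}
For every graph $X$ and integer $n\geq1$ there is $b$ with the following property. Let $G$ be $X$-topological-minor-free, with a rooted tree-decomposition $(T,(W_s))$. Then $G$ has an $n$-generic elimination partition in which, for every node $x$,
\[
V_x=V(C_x)\cap\bigcup_{s\in S_x}W_s
\]
for a closed set $S_x\subseteq V(T)$ with $|S_x|\leq b(|N(C_x)|+1)$.
\end{lemma}

\begin{proof}
We work from the roots down, so we need only choose $S_x$ when $C_x$ is given. Call a type $(F,R)$ with $R\subseteq N(C_x)$ and $|V(F)|\leq n$ \emph{rare} if $C_x$ has no $n$ disjoint $(F,R)$-pieces. Let $\mathcal F$ be the family of all pieces in $C_x$ of all rare types.

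Take disjoint members of $\mathcal F$, and fix a rare type for each. Each type is used fewer than $n$ times, and each set $R$ occurs in at most $(n+1)2^{n^2}$ types. Lemma~\ref{count} bounds the number of sets $R$ that are used. Hence there are at most $b'(|N(C_x)|+1)$ members, where $b'$ depends only on $X$ and $n$.

By Lemma~\ref{helly}, that many bags meet every member of $\mathcal F$. Add one bag meeting $C_x$, and let $S_x$ be the smallest closed set containing all the corresponding nodes. Then $V_x$ is non-empty, and $C_x-V_x$ contains no piece of a rare type.
\end{proof}

A \emph{branch} is a path $x_0,\dots,x_N$ from a root down to a node. When a branch is fixed, we write $C_i$ and $V_i$ for $C_{x_i}$ and $V_{x_i}$. Let $e(i)$ be the largest $j\leq N$ such that $j=i$ or $V_i$ meets $N(C_j)$. If $e(i)>i$, fix a vertex $v_i\in V_i\cap N(C_{e(i)})$. Then $v_i\in N(C_j)$ whenever $i<j\leq e(i)$, and
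\[
x_i\text{ is a back-neighbor of }x_j\quad\Longleftrightarrow\quad i<j\leq e(i).
\]
The branch \emph{shows} a pattern $\pi$ of length $\ell$ if there are indices $1\leq i_1<\dots<i_\ell$, any two of which differ by at least $2$, such that
\[
e(i_j)\geq i_{\pi(j)}+2\qquad\text{for all }j.
\]

\begin{lemma}\label{unfold}
For every pattern $\pi$ and integer $d\geq1$ there is $n$ such that, if a branch of an $n$-generic elimination partition of $G$ shows $\pi$, then $G$ contains a subdivision of $\Gamma(\pi,d)$.
\end{lemma}

\begin{proof}
Let $\ell$ be the length of $\pi$, and let $n=\ell+|V(\Gamma(\pi,d))|\geq\ell+d$. Put $i_0=-1$, and $u_j=v_{i_j}$ for $1\leq j\leq\ell$. For $0\leq j\leq\ell$, let
\[
R_j=\{u_l\mid 1\leq l\leq j\leq\pi(l)\}.
\]
Let $F_\ell$ be the edgeless graph on $R_\ell$. For $j<\ell$, let $F_j$ consist of $R_j$ and the subgraph of $\Gamma(\pi,d)$ induced by one vertex on level $j+1$ and its descendants. Each $u_l\in R_j$ is joined to all vertices of this subgraph on levels up to $\pi(l)$. If $j\geq1$, then $u_j$ is also joined to its top vertex.

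We prove, for $j=\ell,\ell-1,\dots,0$, that
\begin{equation}\label{claim}
C_{i_j+1}\text{ contains $n$ disjoint $(F_j,R_j)$-pieces.}
\end{equation}
The case $j=0$ gives the lemma, since $F_0$ is one of the $d$ isomorphic components of $\Gamma(\pi,d)$.

For $u_l\in R_j$ we have $i_l\leq i_j$ and $e(i_l)\geq i_{\pi(l)}+2\geq i_j+2$. So $R_j$ is contained in both $N(C_{i_j+1})$ and $N(C_{i_j+2})$. By genericity, it suffices to find a subdivision of $F_j$ in $G[V(C_{i_j+2})\cup R_j]$ in which $R_j$ represents itself. For $j=\ell$ there is nothing to find.

Let $j<\ell$, and let $D_1,\dots,D_n$ be the pieces given by~\eqref{claim} for $j+1$. These pieces and $u_{j+1}$ lie in $C_{i_{j+1}}\subseteq C_{i_j+2}$. Each piece is adjacent to every vertex of $R_{j+1}$, a set that contains $u_{j+1}$ and is contained in $R_j\cup\{u_{j+1}\}$. We let $u_{j+1}$ represent the top vertex of $F_j$.

First, if $j\geq1$, follow a path from $u_j$ through the connected graph $C_{i_j+2}$ until it first meets $u_{j+1}$ or one of the pieces. In the latter case, continue inside that piece to $u_{j+1}$. This $u_j$--$u_{j+1}$ path meets at most one piece. Next, for each $u_l\in R_{j+1}$ with $l<j$, route a $u_l$--$u_{j+1}$ path through a fresh piece. Finally, take the subdivisions of $F_{j+1}$ provided by $d$ further pieces. The union is the required subdivision of $F_j$.
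\end{proof}

\section{Proofs of Theorems~\ref{blowup}, \ref{structure}, and~\ref{Kst}}\label{main}

All three theorems come from the following statement.

\begin{lemma}\label{key}
For every graph $X$ and integer $n\geq1$ there is $c$ with the following property. Let $G$ be $X$-topological-minor-free, with a tree-decomposition $\mathcal W$ of adhesion at most $a$, where $a\geq1$. Then $G$ has an $n$-generic elimination partition such that, for every node $x$:
\begin{enumerate}
\item $x$ has at most $2\td(X)$ back-neighbors;
\item $|N(C_x)|\leq 4a\td(X)$;
\item $V_x$ is contained in a union of at most $ca$ bags of $\mathcal W$;
\item after deleting at most $ca^2$ vertices from $C_x\langle V_x\rangle$, each component is a subgraph of a torso of $\mathcal W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=\td(X)$, and choose $d$ so that $U_{h,d}$ contains $X$. Increasing $n$ only strengthens genericity, so assume that Lemma~\ref{unfold} applies to $U_{h,d}$. Root $\mathcal W$ and apply Lemma~\ref{exists}.

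Let $x_0,\dots,x_N$ be the branch ending at $x$. Suppose that $x$ has back-neighbors with indices $j_1<\dots<j_{2h+1}$. Then $j_2,j_4,\dots,j_{2h}$ lie between $1$ and $N-2$, differ pairwise by at least $2$, and have $e$-value $N$. So the branch shows $(h,\dots,h)$, and $G$ contains a subdivision of $X$. This contradiction proves (i).

By Lemma~\ref{lca}(i), each back-neighbor contributes at most $2a$ vertices to $N(C_x)$, which gives (ii). Hence $|S_x|\leq b(4ah+1)$. This gives (iii), and with Lemma~\ref{lca}(ii) it gives (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blowup}]
Apply Lemma~\ref{key} with $a=w$ to a tree-decomposition with bags of size at most $w$. The parts have size at most $cw^2$, and the skeleton has treewidth at most $2\td(X)$. For optimality, take $X=U_{h,3}$ and use Lemmas~\ref{gadget} and~\ref{exclude}(i), with $\sigma=2h-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
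Apply Lemma~\ref{key} to the decomposition from Theorem~\ref{GM}. Give each node $x$ the bag $V_x\cup N(C_x)$, and join the roots to a new root with an empty bag. This is a tree-decomposition in which the vertices of $V_x$ have home $x$, and the adhesion set above $x$ is $N(C_x)$. Deleting $N(C_x)$ from the torso of $x$ leaves $C_x\langle V_x\rangle$. The theorem now follows from (i), (ii), and (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Kst}]
The lower bound follows from Lemmas~\ref{gadget} and~\ref{exclude}(ii), with $\sigma=s+1$. For the upper bound, apply Lemma~\ref{key} with $n=s+t$ to an optimal tree-decomposition. It suffices to show that no node has $s+3$ back-neighbors.

Suppose that $x_N$ has back-neighbors with indices $j_1<\dots<j_{s+3}$. Let $R=\{v_{j_1},\dots,v_{j_s}\}$ and $i=j_{s+2}$, so that $j_s+2\leq i\leq N-2$. The graph $C_{i+2}$ is a piece for the edgeless graph on $R\cup\{v_i\}$. Hence $C_{i+1}$ contains $s$ disjoint such pieces. Through them we route a subdivided star with center $v_i$ and leaf set $R$. Apart from its leaves, this star lies in $C_{j_s+2}$. Genericity now gives $t$ such stars that are disjoint outside $R$, and these form a subdivision of $K_{s,t}$.
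\end{proof}

\section{Proofs of Theorems~\ref{centered} and~\ref{weak}}\label{colorings}

For a node $x$ of an elimination partition, let $\reach_r(x)$ be the set of nodes that can be reached from $x$ by at most $r$ moves to a back-neighbor. It includes $x$.

\begin{lemma}\label{intervals}
Suppose that every node has at most $k$ back-neighbors, and that the branch ending at $x$ does not show $\pi_{t,m}$. Then $|\reach_r(x)|\leq cr^t$ for all $r\geq1$, where $c$ depends only on $k,t,m$.
\end{lemma}

\begin{proof}
Associate with each index $i$ of the branch the interval $[i,e(i)]$. Each point lies in at most $k+1$ of these intervals, so among any $(k+1)m$ of them, $m$ are pairwise disjoint. A \emph{move} goes from $j$ to an index $i$ with $i<j\leq e(i)$. Below, \emph{reachable} means reachable in at most $r$ moves.

Call $i$ \emph{$1$-heavy} if $e(i)\geq i+2$. Call it \emph{$(s+1)$-heavy} if $[i+2,e(i)]$ contains $m$ pairwise disjoint intervals of $s$-heavy indices. Let $B=(k+1)(m+1)+2$. We need two facts.

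First, at most $B$ indices are $t$-heavy. Otherwise, $m$ positive $t$-heavy indices have disjoint intervals. Unfolding the definition arranges indices in a copy of $T_{t,m}$ whose preorder is their natural order. Consecutive indices differ by at least $2$. The interval of each index contains that of its last descendant, which is $1$-heavy. So the branch shows $\pi_{t,m}$, a contradiction.

Second, if $i$ is not $(s+1)$-heavy, then $[i,e(i)]$ contains at most $B$ indices that are $s$-heavy. Indeed, apart from $i$ and $i+1$, the interval of such an index either contains $e(i)$ or lies within $[i+2,e(i)]$.

Let $f_s$ be the largest number of indices of $J$ reachable from one index of $J$, over all integer intervals $J$ with no $s$-heavy index. Clearly $f_1\leq r+1$. We claim that if an interval $J$ has at most $B$ indices that are $s$-heavy, then from any starting index at most
\[
g_s=B+(B+1)(k+1)f_s
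\]
indices of $J$ are reachable. The $s$-heavy indices cut $J$ into at most $B+1$ intervals $J'$. A sequence of moves first visits $J'$ either at the starting index, or at one of the at most $k$ indices $i\in J'$ with $e(i)>\max J'$. From each of these, at most $f_s$ indices of $J'$ are reachable. This proves the claim.

Now let $J$ have no $(s+1)$-heavy index, and let $j_0\in J$. Choose moves $j_0>j_1>\dots>j_q$, with $q\leq r$, leading to the smallest reachable index of $J$. Every reachable index of $J$ other than $j_0$ lies in one of the intervals $[j_l,e(j_l)]$ with $1\leq l\leq q$. The second fact and the claim give $f_{s+1}\leq1+rg_s$. Hence $g_s=O(r^s)$ for every $s$. By the first fact and the claim, $|\reach_r(x)|\leq g_t$.
\end{proof}

The next lemma lifts bounds from torsos to the whole graph, at a cost whose exponent does not depend on the adhesion. The way the coloring is assembled follows Pilipczuk and Siebertz~\cite{PS}.

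\begin{lemma}\label{transfer}
For all $t,m,d,a\geq1$ there is $c$ with the following property. Let $G$ have no subdivision of $Y_{t,m,d}$, and let $\mathcal W$ be a tree-decomposition of $G$ with adhesion at most $a$. Then, for $r\geq1$ and $\phi\in\{\chi_r,\wcol_r\}$,
\[
\phi(G)\leq cr^t\max\{\phi(L)\mid L\text{ is a torso of }\mathcal W\}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{key} with $X=Y_{t,m,d}$ and with $n$ from Lemma~\ref{unfold}. No branch shows $\pi_{t,m}$, so $M=\max_x|\reach_r(x)|$ is $O(r^t)$ by Lemma~\ref{intervals}. Let $A=1+\max_x|N(C_x)|$, which is bounded, and let $K=\max_x\phi(C_x\langle V_x\rangle)$. The parameter $\phi$ is monotone, equals its maximum over components, and grows by at most $1$ when a vertex is added. So by Lemma~\ref{key}(iv), it suffices to prove $\phi(G)\leq AMK$.

Let $D$ be a connected subgraph of $G$, and let $x$ be the lowest node with $D\subseteq C_x$. Then $V(D)\cap V_x$ is non-empty and connected in $C_x\langle V_x\rangle$. The nodes whose parts meet $D$ are descendants of $x$, and they induce a connected subgraph of the skeleton. In this subgraph, a shortest path to $x$ only moves to back-neighbors. Otherwise some internal node would have two back-neighbors next to it on the path, and these would be adjacent.

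Let $\phi=\chi_r$. Greedily color the nodes from the roots down with $M$ colors, so that each node $y$ differs from all other nodes of $\reach_r(y)$. Color $v\in V_y$ by the pair consisting of the color of $y$ and the color of $v$ in an optimal $r$-centered coloring of $C_y\langle V_y\rangle$. Suppose that $D$ has at most $r$ colors. The shortest paths above have length less than $r$, as $r+1$ consecutive nodes on one would have distinct colors. So no other node met by $D$ has the color of $x$. Some vertex has a unique color within $V(D)\cap V_x$, and this color is therefore unique in $D$.

Let $\phi=\wcol_r$. Order the parts so that ancestors come first, and order each $V_x$ optimally for $C_x\langle V_x\rangle$. Suppose that a path $D$ shows $u\in V_x$ to be weakly $r$-reachable from $v\in V_y$. Then $D$ avoids $N(C_x)$, so $D\subseteq C_x$ and $x\in\reach_r(y)$. Let $v'$ be the first vertex of $D$ in $V_x$, starting from $v$. Either $v'=v$, or $v'\in N(C_z)$ for the child $z$ of $x$ towards $y$. Moreover, $u$ is weakly $r$-reachable from $v'$ in $C_x\langle V_x\rangle$. Given $v$, there are thus at most $M$ choices for $x$, then $A$ for $v'$, and then $K$ for $u$.
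\end{proof}

It remains to handle nearly embedded torsos. The important feature of the next lemma is that its exponent does not depend on the width of the vortices. We prove it in Section~\ref{vortices}.

\begin{lemma}\label{nearly}
For every $k$ there is $c$ such that every $k$-nearly embedded graph $G$ satisfies $\chi_r(G)\leq cr^4$ and $\wcol_r(G)\leq cr^4$ for all $r\geq1$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{centered} and~\ref{weak}]
The lower bounds are trivial for $\tau=0$. Otherwise $\cG$ contains every $Y_{\tau,m,d}$, and we use Lemma~\ref{Ylower} with $m=\lfloor p/(2\tau)\rfloor$.

For some $m$ and $d$, no graph in $\cG$ contains a subdivision of $Y_{\tau+1,m,d}$. So Lemma~\ref{transfer} applies with $t=\tau+1$. If $\cG$ has bounded treewidth, then we may take torsos of bounded size, and we obtain $O(p^{\tau+1})$. In general, take the decomposition from Theorem~\ref{GM}. Graphs of bounded degree have $\chi_p=O(p)$~\cite{DFMS}, so by Lemma~\ref{nearly} all torsos have $\chi_p=O(p^4)$. If $\cG$ excludes a minor, then torsos of bounded degree are not needed, and all torsos have $\wcol_p=O(p^4)$. In both cases we obtain $O(p^{\tau+5})$.
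\end{proof}

\section{Proof of Lemma~\ref{nearly}}\label{vortices}

We show that $k$-nearly embedded graphs exclude a subdivision of some $Y_{3,m,d}$, and then apply Lemma~\ref{transfer} to a quotient of bounded treewidth. We use that $K_{3,n}$ has Euler genus greater than $k$ when $n>2k+2$, by Euler's formula.

A \emph{target} in a nearly embedded graph is a vertex $v$, with \emph{footprint} $I(v)$, or an arc $J$, with footprint $J$. A subgraph $D$ \emph{touches} the vertex $v$ if $v\in N(D)$. It \emph{touches} the arc $J$ if it meets $B_x$ for some $x\in J$.

\begin{lemma}\label{three}
For every $k$ there is $q$ such that, given three distinct targets with pairwise disjoint footprints in a $k$-nearly embedded graph, at most $q$ pairwise disjoint connected subgraphs touch all three.
\end{lemma}

\begin{proof}
We may assume that every $B_x$ is a clique. The $k$-nearly embedded graphs exclude a fixed complete minor~\cite{JW}, so their minors have bounded chromatic number. Hence a fixed fraction of the given subgraphs are pairwise non-adjacent. Keep only these, so that no $B_x$ meets two of them. Then discard the at most three subgraphs that meet $B_v$ for a target vertex $v\in\Omega$. Suppose that $n$ subgraphs remain.

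For each remaining subgraph $D$, let
\[
D^\circ=(V(D)\cap V(G_0))\cup\bigcup_{u\in V(D)}I(u).
\]
These sets are connected in $G_0^\circ$, are pairwise disjoint, and contain no target vertex. For each target with a non-empty footprint, add to $G_0^\circ$ a new vertex adjacent to the whole footprint. The footprints are disjoint arcs, so the new vertices can be drawn inside the discs without crossings.

Give each target a branch set consisting of its new vertex, if it has one, and the target itself, if it is a vertex of $G_0$. These three sets are non-empty, connected, and disjoint. Each is adjacent to every $D^\circ$. For an arc this is immediate. For a vertex $v$, an edge from $v$ to $D$ either belongs to $G_0$, or lies within some $B_x$, in which case $x\in I(v)\cap D^\circ$. We have found a $K_{3,n}$ minor in the surface, so $n\leq2k+2$.
\end{proof}

\begin{lemma}\label{noY}
For every $k$ there are $m$ and $d$ such that no $k$-nearly embedded graph contains a subdivision of $Y_{3,m,d}$.
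\end{lemma}

\begin{proof}
Let $m=k+1$ and $d>2(k+1)q$, where $q\geq1$ comes from Lemma~\ref{three}. Suppose that there is such a subdivision, and identify the vertices of $Y_{3,m,d}$ with its branch vertices. The levels form $m$ generations of $1+m+m^2$ levels each. The leaders are the vertices on the first level of a generation, and each is adjacent in $Y_{3,m,d}$ to all its descendants in that generation. Let $Y_u$ be the part of the subdivision that represents the subgraph induced by $u$ and its descendants.

For a leader $z$, let $\kappa(z)=\max_{x\in\Omega}|B_x\cap V(Y_z)|$. The first four levels of $Y_z$ contain a subdivision of $K_{3,d}$. So $Y_z$ is not a subgraph of $G_0$, and $1\leq\kappa(z)\leq k$. The value of $\kappa$ does not increase on passing to descendants, and there are $k+1$ generations. Hence there is a leader $z$, not in the last generation, such that $\kappa(z')=\kappa(z)$ for every leader $z'$ below $z$ in the next generation. For each such $z'$ there is $x\in\Omega$ with
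\begin{equation}\label{private}
\emptyset\neq B_x\cap V(Y_z)\subseteq V(Y_{z'}).
\end{equation}

Call a proper descendant $v$ of $z$ \emph{inner} if its children are in the generation of $z$. For each child $u$ of an inner vertex $v$, obtain $D_u$ from $Y_u$ by adding the paths representing $uv$ and $uz$, without their ends $v$ and $z$. These $d$ graphs are connected and pairwise disjoint, and they touch $v$ and $z$. The set $\Omega\setminus(I(v)\cup I(z))$ is a union of at most $k+1$ arcs, which we call \emph{outer}. By~\eqref{private}, each $D_u$ touches an outer arc.

More than $q$ of the graphs $D_u$ touch the same outer arc. Lemma~\ref{three}, applied to this arc, $v$, and $z$, shows that $I(v)\cap I(z)\neq\emptyset$.

Moreover, some child $u$ of $v$ satisfies $I(u)\cap I(z)\subseteq I(v)$. Otherwise every $D_u$ also touches one of the at most two arcs forming $I(z)\setminus I(v)$. Then more than $q$ of them touch $v$, the same such arc, and the same outer arc, contrary to Lemma~\ref{three}.

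Starting at a child of $z$ and repeatedly passing to such a child, we find $k+1$ inner vertices $v$ whose sets $I(v)\cap I(z)$ are non-empty and nested. All of these vertices lie in one set $B_x$, which contradicts $|B_x|\leq k$.
\end{proof}

We need the following form of the product structure theorem for surfaces.

\begin{theorem}[\cite{DJMMUW}]\label{surface}
Let $G$ be a connected graph of Euler genus at most $g$, and let $L_i$ be the set of vertices at distance $i$ from a given vertex. Then $G$ has an $H$-partition with $\tw(H)\leq9$ in which each part is connected and has at most $\max\{2g,1\}$ vertices in each $L_i$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{nearly}]
We treat the vortices as in~\cite{DJMMUW}. Add to $G_0^\circ$ a vertex $\rho$ adjacent to all of $\Omega$ and to one vertex of each component that avoids $\Omega$. The result is connected, and its Euler genus is bounded in terms of $k$. Apply Theorem~\ref{surface}, with distances measured from $\rho$.

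Refine the partition as follows. Delete $\rho$, make each vertex of $\Omega$ a part on its own, and split what remains of each part into its components. If a part is changed, then each resulting part meets $L_1\cup L_2$. So every part is split into boundedly many, and the quotient $H_0$ of $G_0^\circ$ by the refined partition has bounded treewidth.

Extend the partition to $G$ by making each remaining vortex vertex a part on its own, and place these vertices in $L_1$. Let $H$ be the quotient of $G$. Then $G$ is contained in $H\boxtimes P\boxtimes K_b$ for a path $P$ and some $b=b(k)$. Replacing each $x\in\Omega$ by $B_x$ in a tree-decomposition of $H_0$ gives a tree-decomposition of $H$, because every arc is connected in $H_0$. So $H$ has bounded treewidth. Also, $H$ is $k$-nearly embedded, since it arises from $G$ by contracting connected subgraphs of $G_0-\Omega$.

By Lemmas~\ref{noY} and~\ref{transfer}, both $\chi_r(H)$ and $\wcol_r(H)$ are $O(r^3)$. By~\cite{DFMS}, we have $\chi_r(H\boxtimes P\boxtimes K_b)\leq b(r+1)\chi_r(H)$. Ordering the product by its first coordinate gives $\wcol_r(H\boxtimes P\boxtimes K_b)\leq b(2r+1)\wcol_r(H)$. The lemma follows.
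\end{proof}

\section{Open Questions}\label{open}

Three gaps remain in our results.

\begin{ques}
Can $cw^2$ be replaced by $cw$ in Theorem~\ref{blowup}, while keeping the bound $2\td(X)$?
\end{ques}

The loss occurs in Lemma~\ref{exists}, which spends a constant number of bags for each vertex of $N(C_x)$.

\begin{ques}
Does $\chi_p(\cG)=O(p^{\tau(\cG)+2})$ hold for every proper class closed under topological minors? What is the exact exponent for graphs with no subdivision of $K_t$?
\end{ques}

Our proof pays separately for the skeleton and for the torsos, although complicated torsos should themselves contribute to $\tau$.

\begin{ques}
Is there an explicit formula for the underlying treewidth of an arbitrary class closed under topological minors?
\end{ques}

Theorem~\ref{blowup} determines this number up to a factor of about $2$.

\end{document}
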